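# A Short Proof of the Capacity of Modulo-Sum Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the capacity theorem of Aleksic, Razaghi and Yu for modulo-sum relay channels. The relay's task is to give the destination a small list containing the noise. We take the best scheme for this task and observe that inserting one new list cannot improve it. This single inequality replaces the quantization codebook, the covering lemma, the Markov lemma and the channel code on the relay link.

## I. Introduction

For most relay channels of known capacity, including the degraded [2] and deterministic [3] classes, the cut-set bound is tight. Aleksic, Razaghi and Yu [1] found the capacity of a class in which it need not be: the noise is modulo-additive, and the relay reports an imperfect observation of that noise over a separate link. Their converse was later recovered from more general bounds [4], [5], and the example is now textbook material [6, Sec. 16.7.3]. Achievability in these accounts rests on quantize-and-forward [2]. Its usual analysis combines a covering lemma, a Markov or conditional typicality lemma, the channel coding theorem and a packing lemma. The shortest alternative we know uses the Poisson matching lemma [7], [8]. It avoids typicality, but needs a shared random process and a lemma on coupled samples from that process.

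In this paper we prove the full theorem, with its cardinality bound, without these tools. We use the weak law of large numbers, elementary probability and entropy inequalities including Fano's, and Carathéodory's theorem: a convex combination of points in a $d$-dimensional affine space is a convex combination of at most $d+1$ of them.

The new step is an exchange argument, Lemma 1. Take an optimal relay scheme, and assign a new list to the likely outputs of one link input. The gain from this change cannot exceed the damage, and averaging that inequality bounds the error of the optimal scheme. The closest precedents we know are Feinstein's maximal codes [9], the greedy analysis of Barman and Fawzi [10], and the averaging over swaps used to analyze local search [11]. One-shot source-channel bounds of a similar kind are obtained by random coding in [7], [12]. We know of no earlier derivation by a single exchange.

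The converse is not new in substance. Like the one in [1], it is the argument of Wyner [13] and Ahlswede and Körner [14] for source coding with a helper, the problem that also underlies our use of lists. We arrange it so that only one Markov chain needs checking, and so that the convex-hull description of Witsenhausen and Wyner [15] handles time sharing and cardinality together.

The relay can also be regarded as describing a channel state to the destination. Section IV recalls the resulting connection with a conjecture of Ahlswede and Han [16].

## II. The Binary Symmetric Relay Channel

The destination receives $Y=X+Z \pmod 2$. The relay observes $T=Z+V \pmod 2$, which is called $Y_1$ in [1]. Here $Z$ and $V$ are independent Bernoulli variables, drawn afresh at each time. The relay's input $X_1$ passes through a separate binary symmetric channel, the *link*, whose output $S$ reaches the destination. Put
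$$R_0=\max_{p(x_1)} I(X_1;S).$$

A code of length $n$ and rate $R$ carries a message $W$ uniform on $\lceil 2^{nR}\rceil$ values. The relay's $i$th input is a function of $T^{i-1}$, and the destination estimates $W$ from $(Y^n,S^n)$. The capacity $C$ is the supremum of the rates attainable with vanishing error probability. Logarithms are to base 2.

**Theorem 1** ([1]). *The capacity of this channel is*
$$C=\max_{p(u|t):\,I(U;T)\le R_0}\ 1-H(Z|U),$$
*where $U$ has a finite alphabet and $(Z,T,U)\sim p(z,t)p(u|t)$. The maximum is attained with $|\mathcal U|\le|\mathcal T|+2$.*

We write $m$ for the modulus 2, so that Section III can reuse the proof unchanged. Call $U$ *feasible* if $I(U;T)\le R_0$. Let $C^*$ be the maximum of $\log m-H(Z|U)$ over feasible $U$ with $|\mathcal U|\le|\mathcal T|+2$, which exists by compactness. It suffices to show that $\log m-H(Z|U)\le C$ for every feasible $U$, and that $C\le C^*$.

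### A. Proof of Achievability

Consider first one pair $(Z,T)$ and one use of a link $p(s|c)$, on arbitrary finite alphabets. We write $c$ for a value of $X_1$. A *list scheme* consists of a relay map $f$ and, for each link output $s$, a set $L(s)$ of values of $Z$. The relay sends $f(T)$. The scheme *misses* if $Z$ is not in the list indexed by the link output.

**Lemma 1.** *Let $(Z,T,U)\sim p(z,t)p(u|t)$ and, independently, $(X_1,S)\sim p(c)p(s|c)$. For any $K,a,b>0$, some list scheme with lists of size at most $K$ misses with probability at most $\epsilon_1+\epsilon_2+\epsilon_3+a/b$, where*
$$
\begin{aligned}
\epsilon_1&=\Pr\{p(Z|U)<1/K\},\\
\epsilon_2&=\Pr\{p(T,U)>a\,p(T)p(U)\},\\
\epsilon_3&=\Pr\{p(S|X_1)\le b\,p(S)\}.
\end{aligned}
$$

*Proof.* Among the finitely many schemes with lists of size at most $K$, take one, $(f,L)$, with the least miss probability. Let $e(t)$ be its miss probability given $T=t$. Let $q(s)=\sum_t p(t)p(s|f(t))$ be the law of its link output.

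For $t,u,c$ of positive probability, define
$$A_u=\{z:p(z|u)\ge 1/K\},\qquad D_c=\{s:p(s|c)>b\,p(s)\},$$
$$g(t,u,c)=e(t)-p(A_u^{\mathsf c}\,|\,t)-p(D_c^{\mathsf c}\,|\,c),$$
where the superscript $\mathsf c$ denotes complement. Write $g^+=\max\{g,0\}$, and note that $|A_u|\le K$.

Fix $u$ and $c$, and change the scheme as follows:

- for every $s\in D_c$, replace the list $L(s)$ by $A_u$;
- for every $t$ with $g(t,u,c)>0$, let the relay send $c$.

If the relay still sends $f(t)$, the miss probability given $t$ rises by at most $p(D_c|f(t))$. If it switches to $c$, a miss requires $Z\notin A_u$ or a link output outside $D_c$, so the miss probability is at most $e(t)-g$. In both cases it is at most $e(t)+p(D_c|f(t))-g^+$. The original scheme was optimal, so
$$\sum_t p(t)\,g^+(t,u,c)\le q(D_c). \tag{1}$$

Average (1) with weights $p(u)p(c)$. For each fixed $s$, the variable $p(s|X_1)$ has mean $p(s)$, so Markov's inequality gives $\Pr\{s\in D_{X_1}\}\le 1/b$. Hence
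$$\sum_{t,u,c}p(t)p(u)p(c)\,g^+(t,u,c)\le 1/b .$$
Now $g\le1$, and $p(t,u)\le a\,p(t)p(u)$ outside an event of probability $\epsilon_2$. Therefore
$$\mathbb E\,g(T,U,X_1)\le\epsilon_2+a/b .$$
Since $p(z|t,u)=p(z|t)$, the left side equals $\mathbb E\,e(T)-\epsilon_1-\epsilon_3$. ∎

Now fix a feasible $U$ and a rate $R<\log m-H(Z|U)$.

*Relay scheme:* Suppose $R_0>0$. Replacing $U$ by an erasure symbol, independently with probability $\eta$, multiplies $I(U;T)$ by $1-\eta$ and raises $H(Z|U)$ by at most $\eta\log m$. We may therefore assume $I(U;T)<R_0$. Choose
$$H(Z|U)<\theta<\log m-R,\qquad I(U;T)<\rho_1<\rho_2<R_0,$$
and let $X_1$ attain $R_0$. Apply Lemma 1 to $n$ independent copies of all the variables, with $K=2^{n\theta}$, $a=2^{n\rho_1}$ and $b=2^{n\rho_2}$. After taking logarithms, the three events concern i.i.d. sums whose terms have means $H(Z|U)$, $I(U;T)$ and $R_0$. By the weak law, $\epsilon_1,\epsilon_2,\epsilon_3\to0$, and also $a/b\to0$. Thus there are schemes with
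$$|L(s^n)|\le2^{n\theta},\qquad \Pr\{Z^n\notin L(S^n)\}\to0. \tag{2}$$
If $R_0=0$, then $H(Z|U)=H(Z)$. With $\theta$ as above, the fixed list $\{z^n:p(z^n)\ge2^{-n\theta}\}$ then satisfies (2).

*Codebook generation:* Draw the codewords $\mathbf X(w)$ independently and uniformly from $\mathbb Z_m^n$.

*Encoding and decoding:* The source sends $\mathbf X(W)$ and the relay sends $f(T^n)$. The destination looks for the unique $w$ with $Y^n-\mathbf X(w)\in L(S^n)$.

*Analysis of the probability of error:* The true message passes this test unless the scheme misses. For any other $w$, the vector $Y^n-\mathbf X(w)$ is uniform and independent of $S^n$. The average error probability is therefore at most
$$\Pr\{Z^n\notin L(S^n)\}+2^{nR}\,2^{n\theta}m^{-n}\to0,$$
and some fixed codebook does at least as well.

To make the relay causal, send $B$ messages in $B+1$ blocks, with the relay transmitting one block late. Each message has the same error probability as before, so for fixed $B$ the total error vanishes as $n\to\infty$. The rate is $RB/(B+1)$, and letting $B\to\infty$ gives $C\ge R$. ∎

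### B. Converse

The following lemma holds even if the relay sees all of $T^n$ in advance.

**Lemma 2.** *For any relay map $T^n\mapsto X_1^n$, there is a feasible $U$ with $|\mathcal U|\le|\mathcal T|+2$ and $H(Z^n|S^n)=nH(Z|U)$.*

*Proof.* Put $U_i=(S^n,Z^{i-1})$. The chain rule gives $H(Z^n|S^n)=\sum_iH(Z_i|U_i)$. Since the pairs $(Z_i,T_i)$ are independent and the link is memoryless,
$$
\begin{aligned}
\sum_i I(T_i;U_i)&\le\sum_i I(Z_i,T_i;S^n\,|\,Z^{i-1},T^{i-1})\\
&=I(Z^n,T^n;S^n)\le I(X_1^n;S^n)\le nR_0 .
\end{aligned}
$$
Moreover, $Z_i-T_i-U_i$ is a Markov chain. Indeed, one may generate $(T^n,S^n)$ first and then draw each $Z_j$ independently from $p(z|T_j)$, and $U_i$ does not involve the $i$th draw.

For a distribution $r$ on $\mathcal T$, let $\tilde r(z)=\sum_t r(t)p(z|t)$ and $\Phi(r)=(r,H(r),H(\tilde r))$. These points lie in an affine space of dimension $|\mathcal T|+1$. By the Markov chain, $(p_T,H(T_i|U_i),H(Z_i|U_i))$ is the expectation of $\Phi$ at the conditional law of $T_i$ given $U_i$. The average of these $n$ triples is thus a convex combination of values of $\Phi$. By Carathéodory's theorem, it equals a convex combination
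$$\sum_{u=1}^{|\mathcal T|+2}\lambda_u\Phi(r_u).$$
Define $U$ by $p(u,t,z)=\lambda_ur_u(t)p(z|t)$. The first coordinate shows that $T$ has the correct law. The other two show that $I(U;T)=\frac1n\sum_iI(T_i;U_i)\le R_0$ and $H(Z|U)=\frac1n\sum_iH(Z_i|U_i)$. ∎

For any code with error probability $P_e$,
$$
\begin{aligned}
H(W)+H(Z^n|S^n)&\overset{(a)}{=}H(W,Z^n|S^n)\\
&\overset{(b)}{=}H(W,Y^n|S^n)\\
&\overset{(c)}{\le}n\log m+1+P_eH(W),
\end{aligned}
$$
where

- (a) holds because $W$ is independent of $(Z^n,S^n)$;
- (b) holds because, given $W$, the vector $Y^n$ is a translate of $Z^n$;
- (c) combines $H(Y^n|S^n)\le n\log m$ with Fano's inequality for $H(W|Y^n,S^n)$.

Lemma 2 now gives $(1-P_e)R\le C^*+1/n$. Hence $C\le C^*$, and Theorem 1 is proved. ∎

### C. Comments on the Proof

The relay never selects a $U$-sequence and the destination never decodes one. The auxiliary variable only supplies the competitors against which the optimal scheme is tested. This is why neither covering nor a Markov lemma is needed.

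The coding theorem for the link is not assumed either. Taking $Z=T=U$ uniform on $M$ points, with $K=1$ and $a=M$, turns Lemma 1 into the classical channel coding bound $\epsilon_3+M/b$.

The optimality of quantize-and-forward can be recovered as well. Apply Lemma 1 to a noiseless link with $\lfloor b\rfloor+1$ equiprobable inputs, for which $\epsilon_3=0$. The resulting $f$ is a quantizer of asymptotic rate $\rho_2<R_0$, and an ordinary channel code can carry its index over the actual link.

### D. The Cut-set Bound Can Be Loose

In [1] the gap is exhibited by evaluating $C$ with a binary entropy inequality of Wyner and Ziv. The standard double Markovity argument, used for a similar purpose in [5], avoids that evaluation.

Let $Z\sim\mathrm{Ber}(1/2)$ and $V\sim\mathrm{Ber}(\delta)$, with $0<\delta<1/2$ and $0<R_0<1$. The cut-set bound is
$$\max_{p(x,x_1)}\min\{I(X,X_1;Y,S),\ I(X;Y,S,T|X_1)\}.$$
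Independent uniform inputs show that it is at least $\min\{R_0,I(Z;T)\}$. For a maximizing $U$ in Theorem 1,
$$C=I(U;Z)=I(U;T)-I(U;T|Z)=I(Z;T)-I(Z;T|U).$$

If $C\ge R_0$, then $I(U;T|Z)=0$. All four pairs $(z,t)$ have positive probability, so $p(u|t)=p(u|z)$ for every pair. Then $U$ is independent of $Z$ and $C=0$, a contradiction.

If $C\ge I(Z;T)$, then $I(Z;T|U)=0$, so $p(z|t)=p(z|u)$ whenever $p(t,u)>0$. The two values of $t$ give different laws for $Z$, so $U$ determines $T$. Then $I(U;T)=1>R_0$, again a contradiction.

Thus $C$ is strictly below the cut-set bound for every $0<R_0<1$.

## III. Extension to an Arbitrary Modulus

Now let $Y=X+Z\pmod m$, with any noise law on $\mathbb Z_m$. The relay observes $Z$ through any discrete memoryless channel $p(t|z)$. The link is any separate discrete memoryless channel $p(s|x_1)$, of capacity $R_0$. All alphabets are finite.

**Theorem 2** ([1]). *The capacity of the modulo-sum relay channel is*
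$$C=\max_{p(u|t):\,I(U;T)\le R_0}\ \log m-H(Z|U),$$
*and the maximum is attained with $|\mathcal U|\le|\mathcal T|+2$.*

(The 2007 preprint of [1] prints $m$ in place of $\log m$.)

*Proof.* Sections II-A and II-B were written for general $m$, $p(z,t)$ and $p(s|x_1)$. They use only that $Y=X+Z$ in $\mathbb Z_m$, that the pairs $(Z_i,T_i)$ are i.i.d. and independent of the message, and that the link is separate and memoryless. They therefore apply word for word. ∎

## IV. Connection to the Ahlswede–Han Conjecture

Consider a channel $p(y|x,t)$ whose i.i.d. state $T$ is described to the receiver at rate $R_0$. Ahlswede and Han [16] showed that
$$\sup\{I(X;Y|U):\ I(U;T|Y)\le R_0\}$$
is achievable, where the supremum is over distributions $p(x)p(t)p(u|t)p(y|x,t)$. They conjectured that this rate is the capacity. We leave aside their bound on $|\mathcal U|$.

The modulo-sum channel is the case $p(y|x,t)=p_{Z|T}(y-x|t)$. A uniform $X$ makes $Y$ independent of $(Z,T,U)$, so that $I(U;T|Y)=I(U;T)$ and $I(X;Y|U)=\log m-H(Z|U)$. By Theorem 2, the Ahlswede–Han rate is then at least $C$. Being achievable, it equals $C$, as observed in [1].

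## V. Conclusion

The capacity theorem for modulo-sum relay channels has been proved from first principles. One exchange in an optimal list scheme accounts for both quantization and transmission over the relay link, and a union bound turns the lists into a channel code. The chain rule and Carathéodory's theorem give the converse together with the cardinality bound.
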